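\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\T}{\Theta}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hur}{\operatorname{Hur}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
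\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The theta divisor of an abelian sixfold]{The Abel--Jacobi map of the theta divisor of an abelian sixfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C30; Secondary 14C25, 14K12, 14H40}

\begin{abstract}
For a smooth theta divisor in an abelian sixfold, the odd part of the
primal cohomology defines an abelian variety of dimension $56$. The general
Hodge conjecture for this part says that the Abel--Jacobi map on
two-dimensional cycles is onto this abelian variety. We use Prym--Tyurin
varieties of type $E_6$ to show that, for a very general sixfold, its image
is Zariski dense. We deduce that the conjecture for the odd part follows
from the Lefschetz standard conjecture. We also show that the theta divisor
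carries uncountably many independent one-cycles which do not come from the
sixfold.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Consider a complex principally polarized abelian variety ({\em ppav}) $A$ of
dimension $g$ with a smooth symmetric theta divisor $j:\T\hookrightarrow A$.
The only part of the cohomology of $\T$ which is not determined by $A$ is the
{\em primal cohomology}
\[
\bK:=\ker\bigl(j_*:H^{g-1}(\T,\bQ)\lra H^{g+1}(A,\bQ)\bigr),
\]
called primitive cohomology in \cite{ITW}. It has dimension
$g!-\frac1{g+1}\binom{2g}{g}$ and contains no holomorphic forms, although $\T$
is of general type. By Grothendieck's general Hodge conjecture it should
therefore be swept out by algebraic cycles. This was proved for general $A$ by
Izadi and van Straten \cite{IvS} when $g=4$, and by Izadi, Tam\'as and Wang
\cite{ITW} when $g=5$. For $g=5$, Izadi and Wang \cite{IW2} went on to
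decompose $\bK$, and Conder, Dewey and Izadi \cite{CDI} found surfaces
generating its Hodge classes.

All these cycles come from presenting $A$ as a Prym variety, which is
impossible for general $A$ once $g\geq6$. Alexeev, Donagi, Farkas, Izadi and
Ortega \cite{ADFIO} proved that a general sixfold is instead a Prym--Tyurin
variety of type $E_6$. This was proposed in \cite[\S6]{IW1} as an approach to
$\bK$, but to our knowledge no cycle detecting $\bK$ on a general sixfold has
been constructed. We construct one here.

From now on $g=6$. The involution $\iota=-1$ of $\T$ splits $\bK$ into an even
part $\bK^+$ and an odd part $\bK^-$. The odd part has dimension $112$ and Hodge
types $(3,2)$ and $(2,3)$ (see Lemma \ref{lemlevel}). The orthogonal projection
$H^5(\T,\bQ)\ra\bK^-$ thus defines a quotient $J^-$ of the intermediate Jacobian
of $\T$ which is an abelian variety of dimension $56$, and we have the
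Abel--Jacobi map
\[
AJ^-:CH^3(\T)_{\hom}\lra J^-.
\]
The general Hodge conjecture for $\bK^-$ asserts that $\bK^-$ is supported in
codimension $2$. The projector onto $\bK^-$ is algebraic and the Griffiths group
is countable, so this is equivalent to the {\em surjectivity} of $AJ^-$. We prove
that $AJ^-$ has {\em dense} image.

\begin{theorem}\label{thmdense}
Let $(A,\T)$ be a very general ppav of dimension $6$. There is a homologically
trivial two-dimensional cycle $Z$ on $\T$ such that the multiples of $AJ^-(Z)$
are Zariski dense in $J^-$. For $(A,\T)$ outside a subset of measure zero of
$\cA_6$, they are dense in the classical topology.
\end{theorem}

\begin{corollary}\label{coralg}
For $(A,\T)$ very general, either the general Hodge conjecture holds for
$\bK^-$, or $Z$ has infinite order in the Griffiths group of $\T$.
\end{corollary}

The normal function defined by $Z$ has non-zero height. This links $\T$ to
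$J^-$ closely enough to give the conjecture for $\bK^-$ with Andr\'e's
motivated cycles \cite{Andre} in place of algebraic cycles.

\begin{theorem}\label{thmmot}
For every ppav of dimension $6$ with smooth theta divisor, the isomorphism
$H^1(J^-,\bQ)\cong\bK^-(2)$ given by the intersection form is motivated. In
particular, the Lefschetz standard conjecture implies the general Hodge
conjecture for $\bK^-$.
\end{theorem}

Intersecting $Z$ with divisors, we also obtain $\iota$-invariant one-cycles
which do not come from $A$.

\begin{theorem}\label{thmcurves}
For $(A,\T)$ very general of dimension $6$, the homomorphism
\[
\Pic^0(A)\lra CH^4(\T)_\bQ\big/j^*CH^4(A)_\bQ,\qquad
L\longmapsto Z\cdot c_1(j^*L),
\]
has countable kernel.
\end{theorem}

The cycle $Z$ arises as follows. Write $A$ as the Prym--Tyurin variety of a
curve $C$, and let $\ell$ be the first Chern class of a suitably normalized
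Poincar\'e bundle on $A\times C$. With $p:A\times C\ra A$ the projection, put
\[
b:=p_*(\ell^5)\in CH^4(A)_\bQ .
\]
A theorem of Kanev implies that $b$ vanishes on $A\setminus\T$. Hence $b=j_*z$
for a cycle $z$ on $\T$, and $Z$ is a multiple of $z$. If the normal function
of $Z$ were torsion, the class of $b$ on the total space of the family of
sixfolds would be divisible by the class of $\T$. We rule this out by
degenerating $A$ to a product of six elliptic curves, up to isogeny. There $b$
is expressed by the invariant of degree $5$ of the Weyl group of $E_6$.

Detecting cycles by degeneration to reducible curves goes back to Ceresa
\cite{Ceresa} and, for higher pieces of the Leray filtration, to Fakhruddin
\cite{Fakh}. The relation between primitive classes on an ambient variety and
normal functions of its divisors is in the spirit of Griffiths \cite{Gri}. Our
use of conjugate vanishing cycles follows Lefschetz, as does the study of the
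case $g=5$ in \cite{IW2}.

The paper is organized in the following way. Section \ref{seccycle} contains
the construction of $z$. In Section \ref{secdeg} we carry out the degeneration.
In Section \ref{secmono} we show that the monodromy acts irreducibly on
$\bK^-$. The theorems above are proved in Section \ref{secAJ}. A computation
with the weights of $E_6$ is left to the Appendix (Section \ref{secapp}).

\begin{remark}
We do not prove the general Hodge conjecture for $g=6$. For $\bK^-$ it remains
conditional, and we prove nothing about the support of $\bK^+$. A general
sixfold has only finitely many presentations of type $E_6$, so our construction
does not move $Z$ in a family on a fixed $\T$.
\end{remark}

\section*{Notation and Conventions}

\begin{enumerate}
\item Varieties are complex and cohomology has rational coefficients. ``Very
general'' means outside countably many proper closed subvarieties. A
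cohomology class on an irreducible variety is {\em generically zero} if it
vanishes on some non-empty Zariski open subset. By the trace map, a class is
generically zero if and only if its pull-back by a dominant \'etale map is.

\item\label{notweight} For an abelian scheme $\cA\ra S$ over a smooth base, $H$
is the local system with fibers $H^1(A_s)$. We have the decomposition
\[
H^n(\cA)=\bigoplus_k H^{n-k}(S,\Lambda^kH),
\]
where multiplication by $m$ acts on the $k$-th summand as $m^k$. It is
compatible with products and base change. A principal polarization defines
$\theta\in H^0(S,\Lambda^2H)$ and the first Chern class $\wp$ of the rigidified
Poincar\'e bundle on $\cA\times_S\cA$.

\item $W$ is the Weyl group of $E_6$ and $\ft$ its rational reflection
representation, with roots of norm $2$. The simple roots $\alpha_1,\dots,\alpha_6$
are numbered as in Section \ref{secapp}. Their reflections are $s_i$ and the
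fundamental weights are $\omega_i$. We fix one of the two $W$-orbits $\Omega$ of
$27$ minuscule weights. It generates the weight lattice. For $\mu\in\Omega$ we
have $(\mu,\mu)=\frac43$; ten $\mu'\in\Omega$ have $(\mu,\mu')=-\frac23$, and
their sum is $-5\mu$; the other sixteen have $(\mu,\mu')=\frac13$.
\end{enumerate}

\section{The cycle in $\T$: the general case}\label{seccycle}

\subsection{Prym--Tyurin varieties of type $E_6$}

Let $\Hur$ be the Hurwitz stack of connected Galois $W$-covers $X\ra\bP^1$ with
$24$ branch points, at each of which the monodromy is a reflection. It is smooth
of dimension $21$, and irreducible by \cite{Kanev06}. The curve
$C:=(X\times\Omega)/W$ has genus $46$ and a map $\pi:C\ra\bP^1$ of degree $27$.
We write its points as $[x,\mu]$. Kanev's correspondence
\[
D[x,\mu]:=\sum_{(\mu,\mu')=-2/3}[x,\mu']
\]
is effective and symmetric, has no fixed points, and satisfies $(D-1)(D+5)=0$
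on $JC$. The Prym--Tyurin variety $A:=\operatorname{Im}(1-D)\subset JC$ has
dimension $6$. See \cite[\S1]{ADFIO} for these facts. We need two theorems.

\begin{theorem}[Kanev \cite{Kanev87}, see also {\cite[\S12.9]{BL}}]\label{thmKanev}
The polarization of $JC$ restricts to six times a principal polarization on
$A$. Moreover, some theta divisor of $JC$ cuts on $A$ the divisor $6\T$, where
$\T$ is a theta divisor of $A$.
\end{theorem}

After translating by a point of $A$, we may take for $\T$ any given symmetric
theta divisor. Thus there is a line bundle $L_0$ of degree $45$ on $C$ with
\begin{equation}\label{eqKanev}
H^0(C,L_0\otimes a)=H^1(C,L_0\otimes a)=0\qquad\text{for all }a\in A\setminus\T.
\end{equation}

\begin{theorem}[\cite{ADFIO}]\label{thmADFIO}
The map $\Hur\ra\cA_6$ sending a cover to $(A,\T)$ is dominant and generically
finite.
\end{theorem}

In particular $\T$ is smooth for a general cover.

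\subsection{The class $b$}

For a weight $\lambda$ and $x\in X$ put
\[
Y_\lambda(x):=\cO_C\Bigl(18\sum_{\mu\in\Omega}(\lambda,\mu)\,[x,\mu]\Bigr).
\]
The divisor $3\sum(\lambda,\mu)[x,\mu]$ is integral of degree $0$, and $1-D$
multiplies it by $6$. So $Y_\lambda$ is a morphism $X\ra A$. Clearly
\begin{equation}\label{eqequiv}
Y_{\lambda+\lambda'}=Y_\lambda+Y_{\lambda'},\qquad
Y_{w\lambda}(wx)=Y_\lambda(x)\quad(w\in W).
\end{equation}
We can therefore define $\phi:C\ra A$ by $\phi[x,\mu]=Y_\mu(x)$, that is,
\[
\phi(c)=\cO_C\bigl(18\,c-18\,D(c)+6\,\pi^*\pi(c)\bigr).
\]
Let $\ell:=(1\times\phi)^*\wp\in CH^1(A\times C)$ and $b:=p_*(\ell^5)$.

Let $\cL$ be a line bundle on $A\times C$ whose restriction to $\{a\}\times C$ is
$L_0\otimes a$. The induced homomorphism $JC\ra\Pic^0(A)\cong A$ is the transpose
of the inclusion $A\subset JC$. Up to sign, this is the norm endomorphism $1-D$.
Since $\phi$ induces $18(1-D)$, the seesaw principle gives
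\begin{equation}\label{eqseesaw}
c_1(\cL)=\epsilon\ell+l_A+l_C\quad\text{in }CH^1(A\times C)_\bQ,\qquad
\epsilon=\pm\tfrac1{18},
\end{equation}
with $l_A$ pulled back from $A$ and $l_C$ from $C$. As the polarization of $JC$
restricts to $6\theta$, we also get $p_*(\epsilon^2\ell^2)=-12\theta$ in
cohomology.

The definitions of $Y_\lambda$, $\ell$ and $b$ involve no choices, so they make
sense for any family of covers over a smooth base $S$. Multiplication by $m$
multiplies $b$ by $m^5$. The cohomology class of $b$ therefore lies in
\[
H^3(S,\Lambda^5H)\subset H^8(\cA).
\]

\subsection{The cycle $z$}

\begin{proposition}\label{propz}
There are an irreducible variety $S$, \'etale over $\Hur$, a symmetric theta
divisor $j:\T\hookrightarrow\cA$, smooth over $S$ and of class
$\theta\in H^2(\cA)$, and a cycle $z\in CH^3(\T)_\bQ$ such that
\[
j_*z=b,\qquad \iota^*z=-z.
\]
For all $s\in S$, the cycle $z_s$ is homologically trivial on $\T_s$.
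\end{proposition}

\begin{proof}
We first work over an algebraic closure of the function field of $\Hur$. This
field is isomorphic to $\bC$, so the results above apply. Choose a symmetric
$\T$ and put $U:=A\setminus\T$. By \eqref{eqKanev}, the complex $Rp_*\cL$ is
acyclic on $U$. By \eqref{eqseesaw} and Grothendieck--Riemann--Roch,
\[
\operatorname{ch}(Rp_*\cL)=e^{l_A}\cdot p_*\bigl(e^{\epsilon\ell}(1+\kappa)\bigr),
\qquad \kappa:=l_C-\tfrac12K_C .
\]
Since $e^{l_A}$ is invertible, the second factor vanishes in $CH^*(U)_\bQ$. Its
component of codimension $4$ is
\[
\frac{\epsilon^5}{5!}\,p_*(\ell^5)+\frac{\epsilon^4}{4!}\,p_*(\ell^4\kappa).
\]
The involution $-1$ preserves $U$, changes the sign of the first term and fixes
the second. Hence $b|_U=0$. The localization sequence gives $b=j_*z$ for some
$z$, which we replace by $\frac12(z-\iota^*z)$.

Now spread $\T$ and $z$ out over a variety $S$ \'etale over $\Hur$. Shrink $S$
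so that $\T\ra S$ is smooth, the two relations hold, and $\cO(\T)$ is trivial on
the zero section. Being symmetric, $\T$ then has class $\theta$. The class of $b$
vanishes on each fiber $A_s$, and $j_*:H^6(\T_s)\ra H^8(A_s)$ is an isomorphism
by the Lefschetz hyperplane theorem. So $[z_s]=0$.
\end{proof}

\section{The class $b$: the degeneration to six elliptic curves}\label{secdeg}

Let $S$ be irreducible and \'etale over $\Hur$. View $\cA\times_S\cA$ as an
abelian scheme over its second factor, and pull $b$ back from the first. Then
$b\cdot\wp$ lies in $H^4(\cA,\Lambda^6H)$. Denote by
\[
\beta\in H^4(\cA,\bL),\qquad \bL:=\Lambda^6H/\theta\cdot\Lambda^4H,
\]
its image. This section is devoted to the proof of

\begin{proposition}\label{propkey}
The class $\beta$ is not generically zero. In particular,
$b\notin\theta\cdot H^6(\cA)$.
\end{proposition}

Since $\Hur$ is irreducible, it suffices to prove this for one choice of $S$. We
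will pass to the boundary by means of the following standard fact.

\begin{lemma}\label{lemspec}
Let $V$ be smooth and irreducible, $\bL$ a local system on $V$, and $B\subset V$
a smooth irreducible subvariety. If $c\in H^n(V,\bL)$ is generically zero, so is
$c|_B$.
\end{lemma}

\begin{proof}
We may shrink $V$ around the generic point of $B$. Using a chain of smooth
subvarieties, we reduce to the case where $i:B\hookrightarrow V$ is a closed
divisor with trivial normal bundle and $c$ vanishes on $V\setminus B$. Then
$c=i_*c'$ by the Gysin sequence, and $i^*c=c_1(N_{B/V})\cdot c'=0$.
\end{proof}

\subsection{The admissible covers}

Fix elliptic curves $E_1,\dots,E_6$ and put $E:=\prod E_i$ and
$R_i:=E_i/\pm1$. Fix six distinct points $r_i$ on $R_0:=\bP^1$. For
$y=(y_1,\dots,y_6)\in E$ with $2y_i\neq0$ for all $i$, attach $R_i$ to $R_0$ by
identifying the image of $y_i$ with $r_i$. Marked by the branch points of the six
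maps $E_i\ra R_i$, this is a stable $24$-pointed curve of genus $0$. It has the
$W$-cover
\[
X_y:=(W\times R_0)\ \cup\ \bigcup_{i=1}^6\ W\times_{\langle s_i\rangle}E_i ,
\]
where $s_i$ acts on $E_i$ as $-1$ and $(w,r_i)$ is glued to $[w,y_i]$. The curve
$X_y$ is connected because the $s_i$ generate $W$.

The cover is unramified over the nodes. So the stack of admissible $W$-covers
\cite{ACV} is \'etale over $\overline{M}_{0,24}$ at $X_y$, and the total space of
the universal cover is smooth along $X_y$. The map $y\mapsto X_y$ to this stack
is unramified. Passing to an \'etale chart, we obtain
\begin{itemize}
\item a smooth irreducible variety $V$ with a family $\cX\ra V$ of admissible
$W$-covers, where $\cX$ is smooth and the open set $S\subset V$ of smooth covers
is \'etale over $\Hur$;
\item a smooth irreducible subvariety $B\subset V$ with an \'etale map
$y:B\ra E$, over which $\cX$ is the family of the $X_y$.
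\end{itemize}
We may assume that every component of the divisor $V\setminus S$ contains $B$.

\begin{lemma}\label{lemext}
The family of Prym--Tyurin varieties extends to a principally polarized abelian
scheme $\cA\ra V$, and each $Y_\lambda$ extends to a morphism $\cX\ra\cA$.
\end{lemma}

\begin{proof}
The $(-5)$-eigenspace of $D$ on $\bQ^\Omega$ is $\ft$. Hence
$H^1(A)\cong\operatorname{Hom}_W(\ft,H^1(X))$, and $\ft$ occurs $12$ times in
$H^1(X)$. The first cohomology of the normalization of $X_y$ is
\[
\bigoplus_{i=1}^6\operatorname{Ind}_{\langle s_i\rangle}^W(\operatorname{sign})\otimes H^1(E_i),
\]
in which $\ft$ already occurs $12$ times, by Frobenius reciprocity. So $\ft$ does
not occur in the span of the vanishing cycles, and the monodromy of $H^1(A)$
around $V\setminus S$ is trivial. In characteristic zero this implies that the
abelian scheme extends \cite[\S4]{Gro}, and the polarization extends with it.
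Finally, $Y_\lambda$ is a rational section of an abelian scheme over the smooth
variety $\cX$, hence a morphism \cite[\S8.4]{BLR}.
\end{proof}

Put $\ell_\mu:=(1\times Y_\mu)^*\wp$ and let $q:\cA\times_V\cX\ra\cA$ be the
projection. The map $X\times\Omega\ra C$ has degree $|W|$, so over $S$ we have
\begin{equation}\label{eqbn}
p_*(\ell^n)=b_n:=\frac1{|W|}\sum_{\mu\in\Omega}q_*(\ell_\mu^n).
\end{equation}
The classes $b_n$ are defined over all of $V$, and their formation commutes with
restriction to $B$. Thus $b=b_5$ and $\beta$ extend over $V$, and $b_2$ is a
non-zero multiple of $\theta$ on every fiber.

\subsection{The maps $Y_\lambda$ in the limit}

We now work over $B$ and identify $E_i$ with the component $[1,E_i]$ of $X_y$.
On $E_i$ write $Y_\lambda(x)=Y_\lambda(0)+h_\lambda(x)$ with $h_\lambda$ a
homomorphism. By \eqref{eqequiv},
\[
h_{s_i\lambda}=-h_\lambda,\qquad Y_{s_i\lambda}(0)=Y_\lambda(0).
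\]
The first equation gives $h_\lambda=(\lambda,\alpha_i)\psi_i$, where
$\psi_i:=h_{\omega_i}:E_i\ra A$. The second, for $\lambda=\omega_i$, gives
$Y_{\alpha_i}(0)=0$.

On the rational curve $\{1\}\times R_0$ each $Y_\lambda$ is constant. Evaluating
at the node $y_k$, we see that the value of $Y_{\alpha_k}$ there is
$2\psi_k(y_k)$. Since $\lambda=\sum_k(\lambda,\omega_k)\alpha_k$, we obtain, for
$x\in E_i$ and up to $3$-torsion,
\begin{equation}\label{eqY}
Y_\lambda(x)=2\sum_{k=1}^6(\lambda,\omega_k)\,\psi_k(y_k)
+(\lambda,\alpha_i)\,\psi_i(x-y_i).
\end{equation}

Let $\psi:=\sum\psi_i:E\times B\ra\cA_B$ and let $\hat\psi:\cA_B\ra E\times B$ be
its transpose. We write $e=(e_1,\dots,e_6)$ for a point of the factor $E$ in the
target of $\hat\psi$. On $E\times B$, let $\sigma_i$ be the class of the divisor
$e_i=0$, and let $u_i$ be the pull-back of the Poincar\'e class of $E_i\times E_i$
by $(e_i,y_i)$.

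\begin{lemma}\label{lemlimit}
The map $\hat\psi$ is an isogeny, $\theta$ is a multiple of
$\hat\psi^*\sum\sigma_i$, and in $H^8(\cA_B)$
\[
b=-80\ \hat\psi^*\sum_{i=1}^6\sigma_i\sum_{\mu\in\Omega}(\mu,\alpha_i)^2
\Bigl(\sum_{k=1}^6(\mu,\omega_k)\,u_k\Bigr)^3 .
\]
\end{lemma}

\begin{proof}
The copies of $R_0$ are contracted by the $Y_\mu$ and do not contribute to
\eqref{eqbn}. The $|W|/2$ copies of $E_i$ contribute equally, by
\eqref{eqequiv}. Let $v_i$ be the Poincar\'e class in the variables $(e_i,x)$,
$x\in E_i$. By \eqref{eqY}, the class $b_n$ is the pull-back by $\hat\psi$ of
\[
\frac12\sum_i\sum_\mu\int_{x\in E_i}
\Bigl(2\sum_k(\mu,\omega_k)u_k+(\mu,\alpha_i)(v_i-u_i)\Bigr)^n .
\]
We have $\int_xv_i^2=-2\sigma_i$, $\int_xv_i^m=0$ for $m\neq2$, and
$\sigma_iu_i=0$. For $n=5$ this gives the stated formula. For $n=2$ it gives
$b_2=-12\,\hat\psi^*\sum\sigma_i$, because $\sum_\mu(\mu,\alpha_i)^2=12$. As $b_2$
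is a non-zero multiple of an ample class, $\hat\psi$ is finite, hence an isogeny.
\end{proof}

\subsection{Proof of Proposition \ref{propkey}}

By Lemma \ref{lemspec}, applied to $\cA_B\subset\cA$, it is enough to show that
$\beta|_{\cA_B}$ is not generically zero. Pull this class back by the isogeny
$\psi:E\times B\ra\cA_B$, and write $a=(a_1,\dots,a_6)$ for a point of this copy
of $E$. By means of $\hat\psi$, the local system $\bL$ becomes constant with fiber
\[
P:=H^6(E)\big/\bigl(\textstyle\sum\sigma_i\bigr)\cdot H^4(E),
\]
and $\wp$ becomes $\sum w_i$, where $w_i$ is the Poincar\'e class in the
variables $(e_i,a_i)$. By Lemma \ref{lemlimit}, our class is the pull-back, by
the \'etale map $(a,y):E\times B\ra E\times E$, of a class
\[
\beta_0\in H^4(E\times E)\otimes P .
\]

Expand $\beta_0$ in the basis of $H^4(E\times E,\bC)$ given by monomials in the
invariant forms $da_i,d\bar a_i,dy_i,d\bar y_i$. We compute the coefficient of the
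holomorphic form $da_3\,dy_2\,dy_4\,dy_6$. Only $w_3$ and the terms of $b$
containing $u_2u_4u_6$ contribute. Since $\sigma_iu_i=0$, these terms are
\[
-480\,(c_1\sigma_1+c_3\sigma_3+c_5\sigma_5)\,u_2u_4u_6,
\]
where
\begin{equation}\label{eqci}
c_i:=\sum_{\mu\in\Omega}(\mu,\alpha_i)^2(\mu,\omega_2)(\mu,\omega_4)(\mu,\omega_6).
\end{equation}
By Lemma \ref{lemweights}, $(c_1,c_3,c_5)=(4,0,-4)$. The coefficient is therefore
a non-zero multiple of
\[
(\sigma_1-\sigma_5)\,d\bar e_2\,d\bar e_3\,d\bar e_4\,d\bar e_6\in H^6(E,\bC).
\]
This class is non-zero and killed by $\sum\sigma_i$. Being primitive, it has
non-zero image in $P_\bC$.

The generically zero classes in $H^4(E\times E)$ form a Hodge substructure with no
component of type $(4,0)$, since they are Gysin images from divisors. So $\beta_0$
is not generically zero, and neither is its \'etale pull-back. \qed

\section{The monodromy of the odd primal cohomology}\label{secmono}

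\subsection{The Hodge structure $\bK^-$}

By Griffiths' residue calculus (see \cite[\S1]{IW1}), the residue map
\begin{equation}\label{eqres}
H^0\bigl(A,\omega_A(k\T)\bigr)\lra F^{6-k}\bK_\bC
\end{equation}
is surjective for $k\geq1$. The level of $\bK^-$ was found in \cite{IW2}; we
recall the argument.

\begin{lemma}\label{lemlevel}
The Hodge structure $\bK^-$ has dimension $112$ and types $(3,2)$, $(2,3)$.
\end{lemma}

\begin{proof}
All sections of $\omega_A(2\T)$ are even, so $F^4\bK^-=0$ by \eqref{eqres}. The
involution $\iota$ has $2016$ fixed points on $\T$. The Lefschetz formula reads
\[
2016=2(1+12+66+220+495)+792-\operatorname{tr}(\iota|\bK).
\]
So the trace is $364$. As $\dim\bK=588$, we get $\dim\bK^-=112$.
\end{proof}

\subsection{The vanishing cycles}

A principal polarization determines its theta divisor up to a unique translation.
So $\bK^-$ is a polarized variation of Hodge structure on the stack
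$\cU:=\cA_6\setminus N_0$, where $N_0$ is the divisor of ppav with singular
theta divisor. The kernel $\Pi$ of the surjection $\pi_1(\cU)\ra\Sp_{12}(\bZ)$ is
generated by small loops around the inverse image of $N_0$ in the Siegel space.

The divisor $N_0$ has two irreducible components. At a general point of
$\theta_{null}$ the theta divisor has one node, fixed by $\iota$. At a general
point of $N_0'$ it has two nodes, exchanged by $\iota$ (see \cite{Deb} and the
introduction of \cite{IW2}).

In the first case $\iota$ acts on the vanishing sphere $S^5$ as the antipodal
map, which preserves the orientation. So the vanishing cycle is even and the
local monodromy is trivial on $\bK^-$. In the second case there are two vanishing
cycles $\delta$ and $\iota\delta$. By the Picard--Lefschetz formula, the local
monodromy acts on $\bK^-$ as
\begin{equation}\label{eqPL}
x\longmapsto x+c\,\langle x,v\rangle\,v,\qquad v:=\delta-\iota\delta\in\bK^-,
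\end{equation}
with $c\neq0$. Let $\Delta\subset\bK^-$ be the set of all the vectors $\pm v$
obtained in this way. Since $N_0'$ is irreducible, $\pi_1(\cU)$ acts transitively
on $\Delta/\pm1$.

\begin{lemma}\label{lemspan}
The set $\Delta$ spans $\bK^-$.
\end{lemma}

\begin{proof}
Let $I:=\Delta^\perp=(\bK^-)^\Pi$. As $\Pi$ is normal, $I$ is a sum of isotypic
components of the semisimple local system $\bK^-$, hence a subvariation of Hodge
structure \cite[1.13]{Del}. Its local monodromy is trivial, so it extends to a
variation on $\cA_6$. We must show that its Hodge bundle $\cE:=F^3I$ is zero.

Let $M\ra\cA_6$ be a level cover with a universal family $f:\cA\ra M$ and a
symmetric theta divisor $\T$. The Satake boundary has codimension $6$, so a
general complete intersection curve $T\subset M$ is smooth and projective. It
meets $N_0$ only at general points. On $T$ the bundle $\bE:=f_*\Omega^1_{\cA/M}$
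is nef of degree $d>0$.

By the theory of the theta group, $f_*\cO(k\T)$ becomes a direct sum of copies of
one line bundle on a finite \'etale cover of $T$. Hence it is semistable. By
Grothendieck--Riemann--Roch its degree is $k^7\T^7/7!-k^6d/2$. For $k=1$ the
bundle is trivial, so $\T^7/7!=d/2$, and the slope is $(k-1)d/2$. Therefore
\[
\cG:=f_*\bigl(\omega_{\cA/M}(3\T)\bigr)|_T
\]
is semistable of slope $2d$.

Integrating over tubes around the cycles of $I$ defines a map
$\cG\ra I^\vee\otimes\cO_T\cong I\otimes\cO_T$ outside $N_0$. Its image is $\cE$,
by \eqref{eqres}. The elements of $I$ are orthogonal to all vanishing cycles, so
near a point of $N_0$ they are represented by cycles which stay away from the
nodes. The integrals are therefore holomorphic at such a point, and we obtain a
generically surjective morphism $\cG\ra\cE|_T$ on all of $T$. In particular
\begin{equation}\label{eqdeg}
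\deg\cE|_T\geq2d\cdot\operatorname{rank}\cE .
\end{equation}

The differential of the period map of $I$ is a morphism
$\cE\otimes\cE\ra\Omega^1_M=\Sym^2\bE$. Since $\bE|_T$ is nef, its subsheaves have
slope at most $d$, and those of $\Sym^2\bE|_T$ have slope at most $2d$. But
$\cG\otimes\cG$ is semistable of slope $4d$. So the differential vanishes along
$T$. Then $\cE|_T$ is flat and has degree $0$, and \eqref{eqdeg} gives $\cE=0$.
\end{proof}

\begin{proposition}\label{propirr}
Every subgroup of finite index of $\pi_1(\cU)$ acts irreducibly on $\bK^-_\bC$.
For $(A,\T)$ very general, the abelian variety $J^-$ is simple.
\end{proposition}

\begin{proof}
Join two elements of $\Delta$ by an edge if they are not orthogonal. The connected
components of this graph span mutually orthogonal subspaces whose sum is $\bK^-$.
Each of them is therefore symplectic, and there are at most $56$ components. The
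group $\pi_1(\cU)$ permutes them transitively, and $\Pi$ preserves each of them by
\eqref{eqPL}. Now $\Sp_{12}(\bZ)$ is a quotient of the mapping class group of genus
$6$, whose proper subgroups have index at least $2016$ \cite{BGP}. So the graph is
connected.

A subgroup of finite index contains a power of each transvection \eqref{eqPL}. A
subspace invariant under it thus contains every $v\in\Delta$ to which it is not
orthogonal. If it is non-zero it contains one such $v$, by Lemma \ref{lemspan}, and
then all of $\Delta$, by connectedness. This proves the first statement. The second
follows because, at a very general point, every Hodge substructure is invariant
under a subgroup of finite index of the monodromy group.
\end{proof}

\section{The Abel--Jacobi map}\label{secAJ}

Let $S$, $\T\subset\cA$ and $z$ be as in Proposition \ref{propz}. By Theorem
\ref{thmADFIO}, the image of $\pi_1(S)$ has finite index in $\pi_1(\cU)$, so
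$\bK^-$ is an irreducible local system on $S$.

\subsection{The class of the normal function}

Write $R^k$ for the local system with fibers $H^k(\T_s)$. The class
$[z]\in H^6(\T)$ vanishes on the fibers, so it has an image in
\[
H^1(S,R^5)=H^1(S,\Lambda^5H)\oplus H^1(S,\bK^+)\oplus H^1(S,\bK^-).
\]
The second component is zero because $z$ is odd. Call the third one $\eta$.

\begin{proposition}\label{propeta}
The class $\eta\in H^1(S,\bK^-)$ is not zero.
\end{proposition}

\begin{proof}
The Leray spectral sequences of $\cA$ and $\T$ over $S$ degenerate at $E_2$. On the
graded pieces of the Leray filtrations, $j^*:H^6(\cA)\ra H^6(\T)$ induces the maps
\[
H^k(S,\Lambda^{6-k}H)\lra H^k(S,R^{6-k}).
\]
These are isomorphisms for $k\geq2$, by the Lefschetz hyperplane theorem. If
$\eta=0$, the image of $[z]$ in the piece $k=1$ also comes from $\cA$. Hence
$[z]=j^*c$ for some $c\in H^6(\cA)$, and $b=j_*j^*c=\theta\cdot c$. This
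contradicts Proposition \ref{propkey}.
\end{proof}

\subsection{Proof of Theorem \ref{thmdense} and Corollary \ref{coralg}}

Choose $N>0$ and an integral cycle $Z$, homologically trivial on the fibers, which
represents $Nz$. Then $\nu(s):=AJ^-(Z_s)$ is a normal function whose cohomology
class is $\pm N\eta$. As a real torus, $J^-$ is $\bK^-_\bR/\Gamma$ for a lattice
$\Gamma\subset\bK^-$. On the universal cover $\widetilde S$, we can lift $\nu$ to a
real analytic map $\tilde\nu:\widetilde S\ra\bK^-_\bR$. It satisfies
\[
\tilde\nu(\gamma s)=\gamma\,\tilde\nu(s)+c_\gamma\qquad(\gamma\in\pi_1(S)),
\]
where $c_\gamma\in\Gamma$ is a cocycle representing $\pm N\eta$. By Proposition
\ref{propeta}, $\tilde\nu$ is not constant.

The rational linear forms $\xi$ on $\bK^-$ for which $\xi\circ\tilde\nu$ is
constant thus form a proper subspace. It is invariant under monodromy, hence zero.
So for $\xi\neq0$ and $r\in\bQ$, the equation $\xi(\tilde\nu(s))=r$ defines a
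proper real analytic subset of $\widetilde S$. Outside these countably many subsets,
the multiples of $\nu(s)$ are dense in $J^-$ by Kronecker's theorem. Since
$S\ra\cA_6$ is dominant and generically finite, this proves the last statement of
the theorem.

In particular $\nu$ is not a torsion section. The zero loci of its multiples are
algebraic \cite{BP}, so $\nu(s)$ has infinite order for very general $s$. For such
$s$ the variety $J^-$ is simple by Proposition \ref{propirr}, so the multiples of
$\nu(s)$ are Zariski dense.

Finally, the image under $AJ^-$ of the algebraically trivial cycles is an abelian
subvariety of $J^-$. If a non-zero multiple of $Z_s$ is algebraically trivial, this
subvariety is not zero, hence is all of $J^-$. This proves the corollary. \qed

\subsection{Proof of Theorem \ref{thmmot}}

We use the following results of \cite{Andre}. Motivated classes contain algebraic
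classes and are stable under products, pull-back and push-forward. The category of
motives which they define is abelian and semisimple. In a smooth projective family
over a connected base, a flat section which is motivated at one point is motivated
at all points. Under the Lefschetz standard conjecture, motivated classes are
algebraic.

Choose a smooth affine curve $T\subset S$ with $\pi_1(T)\ra\pi_1(S)$ surjective.
Then $\eta|_T\neq0$. Let $\cJ\ra T$ be the abelian scheme with fibers $J^-$, and put
$Y:=\T_T\times_T\cJ$. Choose smooth projective compactifications $\overline\T$,
$\overline\cJ$ and $\overline Y$ of $\T_T$, $\cJ$ and $Y$, with simple normal
crossings boundaries, such that $\overline Y$ maps to the other two.

For a smooth projective morphism $f:F\ra T$, the image of $H^k_c(F)\ra H^k(F)$ is the
parabolic cohomology
\[
H^1_{par}(T,R^{k-1}f_*\bQ):=\operatorname{Im}\bigl(H^1_c\ra H^1\bigr)
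=W_kH^1(T,R^{k-1}f_*\bQ).
\]
By Zucker \cite{Zucker}, the parabolic cohomology of a polarized variation has a
Hodge structure which depends only on the variation, agrees with the geometric one,
and is polarized by the cup product. So $\eta|_T$ is a Hodge class in
$H^1_{par}(T,\bK^-)$, and its self-intersection $\eta^2\in\bQ$ is not zero.

The image of $H^6_c(\T_T)$ in $H^6(\overline\T)$ is the kernel of restriction to the
boundary components. The kernel of $H^6(\overline\T)\ra H^6(\T_T)$ is the sum of the
Gysin images of these components. Both are submotives, and the class of the closure
of $z|_T$ lies in their sum. By semisimplicity, there is $\zeta\in H^6_c(\T_T)$ whose
image in $H^6(\overline\T)$ is motivated and whose image in $H^6(\T_T)$ is $[z]$.
Next, view $\eta|_T$ as a class in $H^2(\cJ)$ by means of $H^1(J^-)\cong\bK^-(2)$. By
the semisimplicity of polarized Hodge structures, it is the image of a class
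$\delta\in H^2_c(\cJ)$ which maps to a Hodge class in $H^2(\overline\cJ)$. The latter
is algebraic by the Lefschetz $(1,1)$ theorem.

Both $\zeta$ and $\delta$ lie in the first step of the Leray filtration. Their
product $\zeta\delta\in H^8_c(Y)$ therefore lies in the second step
$H^2_c(T,H^6(Y_t))$. For $t\in T$, the Gysin map identifies this group with the
monodromy invariant part $H^6(Y_t)^{inv}$. Let $\gamma\in H^6(Y_t)^{inv}$ correspond
to $\zeta\delta$. The invariant part is the image of $H^6(\overline Y)$, so it is a
submotive. Its Gysin map to $H^8(\overline Y)$ is injective, because the kernel of
$H^8_c(Y)\ra H^8(\overline Y)$ has weights less than $8$. The image of $\gamma$ is a
product of motivated classes. Hence $\gamma$ is motivated.

The component $\gamma^-$ of $\gamma$ in $\bK^-\otimes H^1(J^-)$ is then motivated and
invariant. Contracting it with the polarization gives $\pm\eta^2\neq0$. By Proposition
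\ref{propirr} and Schur's lemma, $\gamma^-$ is a non-zero multiple of the class of the
isomorphism $H^1(J^-)\cong\bK^-(2)$. This class is a flat section over a connected
level cover of $\cU$, so it is motivated everywhere.

Assume now the Lefschetz standard conjecture. Then this class is represented by a cycle
of codimension $3$ on $\T\times J^-$. Restrict it to $\T\times G$, where $G\subset J^-$
is a smooth complete intersection curve. As $H^1(J^-)\ra H^1(G)$ is injective, the
restricted cycle maps $H^1(G)$ onto $\bK^-$. It has dimension $3$, so $\bK^-$ is
supported in codimension $2$ in $\T$. \qed

\subsection{Proof of Theorem \ref{thmcurves}}

All our data are defined over a countable algebraically closed field $k_0\subset\bC$.
Let $s\in S(\bC)$ be generic over $k_0$, and let $k_1$ be the algebraic closure of
$k_0(s)$ in $\bC$. Then $A_s$ is simple. The kernel $G\subset A_s(\bC)$ of the
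homomorphism in the theorem is a subgroup, stable under
$\operatorname{Aut}(\bC/k_1)$. We show that $G\subset A_s(k_1)$.

If not, $G$ contains all the $k_1$-generic points of a subvariety of positive
dimension. Since $A_s$ is simple, the sum of six copies of this subvariety is $A_s$.
So $G$ contains a $k_1$-generic point $a$ of $A_s$. Applying $j_*$, we find
\[
b_s\cdot\wp|_{A_s\times\{a\}}\in\T_s\cdot CH^4(A_s)_\bQ .
\]
The point $(s,a)$ of $\cA$ is generic over $k_0$, so this relation spreads out over
a variety $S'$ with a dominant \'etale map to $\cA$. Thus $b\cdot\wp$ is divisible by
$\theta$ in the cohomology of $\cA\times_SS'$, and $\beta$ vanishes on $S'$. This
contradicts Proposition \ref{propkey}. \qed

\section{Appendix}\label{secapp}

We use coordinates adapted to the root subsystem $A_5\times A_1$ of $E_6$:
\[
\ft=\Bigl\{(t_1,\dots,t_6;t_0)\ :\ \sum_{i=1}^6t_i=0\Bigr\},\qquad
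|t|^2=\sum_{i=1}^6t_i^2+2t_0^2 .
\]
For $i\leq5$, the simple root $\alpha_i$ has $t_i=1$, $t_{i+1}=-1$ and all other
coordinates zero. The last simple root is $\alpha_6=\frac12(-1,-1,-1,1,1,1;1)$. As
linear forms on $\ft$, the elements of $\Omega$ are
\[
t_i\pm t_0\quad(1\leq i\leq6),\qquad -t_i-t_k\quad(1\leq i<k\leq6).
\]

\begin{lemma}\label{lemweights}
The numbers \eqref{eqci} are $c_1=4$, $c_3=0$ and $c_5=-4$.
\end{lemma}

\begin{proof}
Pairing with the simple roots shows that
\begin{align*}
\omega_2&=\tfrac13(2,2,-1,-1,-1,-1;3),\\
\omega_4&=\tfrac13(1,1,1,1,-2,-2;3),\\
\omega_6&=(0,0,0,0,0,0;1).
\end{align*}
Only the weights $t_k\pm t_0$ are non-zero on $\omega_6$. For $i\leq5$, such a weight
is non-zero on $\alpha_i$ only if $k\in\{i,i+1\}$. Writing $t'_k$ and $t''_k$ for the
coordinates of $\omega_2$ and $\omega_4$, we obtain
\[
c_i=\sum_{k=i,i+1}\bigl[(t'_k+1)(t''_k+1)-(t'_k-1)(t''_k-1)\bigr]
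=2\sum_{k=i,i+1}(t'_k+t''_k).
\]
Since $(t'_k+t''_k)_{1\le k\le6}=(1,1,0,0,-1,-1)$, the lemma follows.
\end{proof}

\end{document}
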